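\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bV}{\mathbf V}
\newcommand{\la}{\langle}
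\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Descendent Donaldson invariants]
{Descendent Donaldson invariants and the extended Seiberg--Witten curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the wallcrossing of the rank $2$ Donaldson invariants of a
projective surface with $b_1=p_g=0$ when arbitrary Chern characters of the
universal sheaf are inserted. It arises from the modular formula of
G\"ottsche, Nakajima and Yoshioka by an explicit algebraic substitution.
For sheaves of odd degree the same substitution gives the descendent
invariants themselves in terms of the ordinary ones. In every rank $r$ we
evaluate the underlying integrals over Hilbert schemes by means of a
hyperelliptic curve. For degree prime to $r$ we deduce a formula which
reduces all descendents to the first $r$ Chern characters.
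\end{abstract}
\maketitle

\section*{Introduction}

On a complex projective surface $X$, the Donaldson invariants are integrals
over moduli spaces of rank $2$ sheaves of classes built from the second Chern
character of the universal sheaf. Admitting the higher Chern characters as
well, one obtains the \emph{descendent} invariants. By Riemann--Roch these
include the holomorphic Euler characteristics of determinant bundles and all
virtual Chern numbers of the moduli spaces (see \cite{GK}).

If $p_g=0$, the invariants jump when the polarization crosses a wall.
G\"ottsche, Nakajima and Yoshioka \cite{GNY1} wrote the jump $\delta_\xi$,
descendents included, as an integral over Hilbert schemes of points. For toric
$X$ they expressed it through the Nekrasov partition function with higher
Casimir operators. The leading terms of that function were available
\cite{NY} only without these operators. Their formula in terms of modular
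forms \cite[Thm.~4.2]{GNY1}, which recovers that of \cite{G,MW}, therefore
covers only the ordinary invariants.

Mochizuki \cite{Mo} and Joyce \cite{Jo} have proved wallcrossing formulas in
every rank, in which the integrals are left unevaluated. Special combinations
of descendents were computed in \cite{GNY2,GNY3}. General descendents are
known to satisfy Virasoro constraints when $b_1=p_g=0$ \cite{BLM}, and on K3
surfaces they reduce to rank one \cite{Ob}. We know of no closed formula for
the general descendent wallcrossing term in the literature.

Here we give such a formula. The first main result (Theorem~\ref{main1})
evaluates the Hilbert scheme integrals, in every rank $r$ and with all
descendents, in terms of the curve $y+\q e^{V(z)}/y=U(z)$. The function $V$
records the descendents of the fundamental class of $X$. In rank $2$ the curve
is elliptic, and can be compared with a member of the usual Seiberg--Witten
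family. This leads to the second main result (Theorem~\ref{main2}): the full
descendent wallcrossing term is
\[
\sqrt{-1}^{\,\la\xi K_X\ra-1}\Big[q^{-\xi^2/8}\,W(u)
\exp\Big(\frac12\frac{du}{da}\la\xi\bA(u)\ra+T\la\bA(u)^2\ra\Big)
\Big(\frac{\sqrt{-1}}{\Lambda}\frac{du}{da}\Big)^3\theta_{01}^{K_X^2}\Big]_{q^0}.
\]
The functions $u$, $du/da$, $T$ are those of \cite{GNY1}. The scalar $W$ and
the class $\bA\in H^2(X)$ are explicit power series in the descendent
variables whose coefficients are \emph{polynomials} in $u$. The theorem of
\cite{GNY1} is the case $W=e^{-ux}$, $\bA=\alpha$.

As $-u$ stands for the point class, the formula makes every descendent
wallcrossing term a universal combination of ordinary ones. One should then
ask for the same statement about the invariants themselves, and in every rank.
In \S\ref{sec:rank} we prove it for any surface with $b_1=0$ and any
polarization for which degree and rank are coprime. The descendents are
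reduced to the first $r$ Chern characters by a Legendre transformation
(Theorem~\ref{main3}). In \S\ref{sec:inv} we show that for $r=2$ and $p_g=0$
the simpler substitution $(W,\bA)$ already works in each chamber
(Theorem~\ref{main4}). This gives a closed formula for all rank $2$ descendent
invariants of $\PP^2$ with odd first Chern class.

The proofs take place on $X$ itself and do not use torus localization. They
rest on a \emph{loop equation}, which is the analogue on $X$ of Nekrasov's
$qq$-character identity \cite{Nek}. On $\C^2$ that identity is known to yield
relations among higher Casimir operators \cite{JZ}. The geometry of Hecke
correspondences behind it is due to Negu\c t \cite{Ne1,Ne2}, and in rank one
it is that of \cite{EGL}. The curve and its prepotential $F_0$ appear in the
work of Marshakov and Nekrasov \cite{MN}. Our integration of the subleading
equations is modelled on calculations for matrix models and
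$\beta$-ensembles \cite{Ak,Ch}.

We do not treat surfaces with $b_1>0$. The wallcrossing formula holds for
every $\xi$, but Theorems~\ref{main3} and~\ref{main4} exclude strictly
slope semistable sheaves. For $r>2$ we do not compute the integrals of the
first $r$ Chern characters to which the descendents are reduced.

\tableofcontents

\section{Background material}

Throughout, $X$ is a smooth connected complex projective surface with $b_1=0$.
Thus $H^*=H^*(X,\C)$ is commutative. We write $p$ for the class of a point,
$\la\cdot\ra$ for integration along $X$, and
\[
\ve=c_1(X)=-K_X,\qquad \eta=c_2(X).
\]
For dual bases $\gamma_b,\gamma^b$ of $H^*$ we have
$\sum\gamma_b\gamma^b=\eta$. Holomorphic functions are evaluated at
$H^*$-valued arguments by Taylor expansion around the components in $H^0$.
A prime denotes $d/dz$, and $\oint F$ means
$\frac1{2\pi\sqrt{-1}}\oint F\,dz$, with the same normalization for
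differentials. For a Laurent series in $z^{-1}$ this is the coefficient of
$z^{-1}$. We fix a rank $r\ge2$ and put $\q=(-1)^r\Lambda^{2r}$.

\subsection{Descendent invariants}
Let $\DD$ be the free commutative algebra on symbols $\ch_k(\gamma)$,
$k\ge2$, linear in $\gamma\in H^*$. For $\gamma\in H^{2j}$ the symbol has
degree $k+j-2$. Put $\mu(\gamma)=-\ch_2(\gamma)$ and
$\ch_k=\sum\gamma^b\otimes\ch_k(\gamma_b)$. Let
$\ff=\sum_{k\ge2}\alpha_kz^k\in H^*[z]$, where the coordinates of the
$\alpha_k$ are variables, collectively called $\tau$. Define
\begin{equation}\label{YD}
Y(z)=z^r\exp\Big(-\sum_{k\ge2}(k-1)!\ch_kz^{-k}\Big),\qquad
D(\ff)=-\Big\la\oint\ff\,d\log Y\Big\ra .
\end{equation}
Thus $D(\ff)=-\sum k!\ch_k(\alpha_k)$. Up to rescaling the variables,
$e^{D(\ff)}$ is the general insertion of \cite[Def.~2.2]{GNY1}. We decompose
$\ff=f+f_2+f_4p$, with $f,f_4$ scalar and $f_2$ taking values in $H^2$.

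Let $H$ be ample and $\gcd(r,\la c_1H\ra)=1$. Let $M_d$ be the moduli space of
$H$-stable sheaves of rank $r$, determinant $c_1$ and virtual dimension $d$.
We realize $\ch_k$ on $X\times M_d$ as the part of degree $k$ of
$\ch(\E)e^{-c_1(\E)/r}$, where $\E$ is a universal sheaf. Then $n=\mu(1)$ is a
constant, and $d=2rn-(r^2-1)\chi(\OO_X)$. The descendent invariants are
\[
\Phi^H_{c_1}(E)=\sum_d\Lambda^d\int_{[M_d]^{\rm vir}}E,\qquad E\in\DD .
\]

\subsection{Hilbert schemes and wallcrossing}\label{sub:hilb}
Let $\ba_i=a_i+\xi_i$, $1\le i\le r$, with distinct $a_i\in\C$ and arbitrary
$\xi_i\in H^2$. Let $\I_i$ be the universal ideal sheaves on
$X\times X^{[l_1]}\times\dots\times X^{[l_r]}$. On this space we take
$Y=\prod Y_i$, where
\begin{equation}\label{Theta}
Y_i=(z-\ba_i)e^{\Theta_i},\qquad
\Theta_i=-\sum_{k\ge2}(k-1)!\ch_k(\I_i)(z-\ba_i)^{-k}.
\end{equation}
If $\sum\ba_i=0$, this is the realization of \eqref{YD} by the Chern character
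$\sum\ch(\I_i)e^{\ba_i}$. The functions $Y^{\pm1}$ are rational, with finite
poles only at the $a_i$. So $D(\ff)$ makes sense, as a sum of residues, for
every $\ff$ which is holomorphic near these points.

Let $\chi_{ij,k}$ be the part of degree $k$ of
$\la(\ch(\I_i^\vee\otimes\I_j)-1)e^{\xi_j-\xi_i}\operatorname{td}X\ra$. In
particular $\chi_{ij,0}=-l_i-l_j$. The corresponding equivariant Euler class is
\[
w=\prod_{i\ne j}(a_j-a_i)^{-l_i-l_j}
\exp\sum_{k\ge1}\frac{(-1)^{k-1}(k-1)!\,\chi_{ij,k}}{(a_j-a_i)^k},
\]
and we put
\[
Z(E)=\sum_{l_1,\dots,l_r}\Lambda^{2r\sum l_i}
\int_{X^{[l_1]}\times\dots\times X^{[l_r]}}E\,w .
\]

Now let $r=2$, $p_g=0$ and $\xi\in H^2(X,\Z)$. Take
$\ba_2=-\ba_1=(t-\xi)/2$. The wallcrossing terms of
\cite[Def.~2.5, \S5]{GNY1} are
\begin{equation}\label{delta}
\delta_{\xi,t}=(-1)^{\chi(\OO_X(\xi))}\Lambda^{-\xi^2-3}t^{\xi^2+2}Z,
\qquad\delta_\xi=[\delta_{\xi,t}]_{t^{-1}} .
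\end{equation}
For simply connected $X$, the difference $\Phi^{H_+}_{c_1}-\Phi^{H_-}_{c_1}$
is the sum of the $\delta_\xi$ with $\xi\equiv c_1\bmod2$ and
$\la\xi H_+\ra>0>\la\xi H_-\ra$. This is \cite[Prop.~2.8]{GNY1} for good
walls, and is due to Mochizuki \cite{Mo} in general. By
\cite[Thm.~4.2, Cor.~5.7]{GNY1}, for $\alpha\in H^2$,
\begin{equation}\label{old}
\delta_\xi(e^{\mu(\alpha+xp)})=\sqrt{-1}^{\,\la\xi K_X\ra-1}
\Big[q^{-\xi^2/8}e^{\frac h2\la\xi\alpha\ra+T\la\alpha^2\ra-ux}
\Big(\frac{\sqrt{-1}\,h}\Lambda\Big)^3\theta_{01}^{K_X^2}\Big]_{q^0}.
\end{equation}
Here $\theta_{00}=\sum q^{k^2/2}$, $\theta_{01}=\sum(-1)^kq^{k^2/2}$,
$\theta_{10}=\sum q^{(k+1/2)^2/2}$, $E_2$ is the normalized Eisenstein series,
and
\[
u=-\frac{\theta_{00}^4+\theta_{10}^4}{\theta_{00}^2\theta_{10}^2}\Lambda^2,
\qquad h=\frac{du}{da}=\frac{2\sqrt{-1}\Lambda}{\theta_{00}\theta_{10}},
\qquad T=\frac{h^2E_2}{24}-\frac u6 .
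\]

\subsection{The extended Seiberg--Witten curve}\label{sub:curve}
Choose disjoint closed discs $B_i$ around the $a_i$. Let $\oint_i$ be the
integral over $\partial B_i$, and $\oint=\sum\oint_i$. The space $\mathcal H$
of functions holomorphic near the circles is $\OO\oplus\NN$. Elements of $\OO$
extend to the discs. Those of $\NN$ extend to the exterior and vanish at
$\infty$. The subspace $\NN'$ of derivatives is cut out in $\NN$ by the
vanishing of all $\oint_i$. Note that $\oint FG=0$ if $F$ and $G$ lie both in
$\OO$ or both in $\NN$.

For $f\in\OO$ put $V=f''$, $Q=\q e^V$ and $P=\prod(z-a_i)$. For small $\q$
there is a unique small $\phi_0\in\NN'$ such that
\begin{equation}\label{curve}
y=Pe^{\phi_0}\quad\text{satisfies}\quad U:=y+Q/y\in\OO .
\end{equation}
Indeed, at $\q=0$ the linearized equation is given by the isomorphism
$\NN'\to\mathcal H/\OO$, $\phi\mapsto P\phi$. So the implicit function theorem
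applies, say to absolutely convergent Laurent series on slightly smaller
circles. The solution is holomorphic in all parameters. Solving order by
order, we see that its coefficients in $\q$ are rational in $z$ with poles at
the $a_i$, and that they have the following finiteness property.
\begin{enumerate}
\item[(F)] The coefficient of $\q^l$ depends polynomially on the $a_i$,
$(\disc P)^{-1}$, $e^{V(a_i)}$ and $V^{(k)}(a_i)$, $k\ge1$. It is homogeneous
of degree $l$ in the $e^{V(a_i)}$.
\end{enumerate}

For $\q\neq0$ each of $U\mp2\sqrt Q$ has one simple zero in each disc. Let
$z_1,\dots,z_{2r}$ be these zeros and $R=\prod(z-z_\nu)$. With
$\sqrt R\sim z^r$ we have
\[
S:=y-Q/y=M\sqrt R,\qquad M\in\OO,\quad M=1+O(\q).
\]
Let $\mathcal A=(\oint_iz^{j-1}/\sqrt R)_{1\le i,j\le r}$. Let $\omega_i$ be
the combinations of the $z^{j-1}/\sqrt R$ with $\oint_j\omega_i=\delta_{ij}$.
Their span is $\NN\cap\OO/\sqrt R$, and is complementary in $\NN$ both to
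$\NN/\sqrt R$ and to $\NN'$. Hence $\mathcal H=\NN'\oplus\OO/\sqrt R$. Let
$\Pi$ be the projection to $\NN'$, and put
\[
\BB(F,G)=\oint F\,\Pi G' .
\]

The double cover of $B_i$ defined by $\sqrt R$ is an annulus. So an element of
$\OO/\sqrt R$ without periods has a unique primitive in $\sqrt R\,\OO$. Thus
every $F\in\mathcal H$ is the sum of a locally constant function, a function
$F_+\in\sqrt R\,\OO$, and the primitive $F_-\in\NN$ of $\Pi F'$. It follows that
\begin{equation}\label{adj}
\oint F\,\Pi G=\oint F_+G,\qquad \BB(F,G)=\oint F_+G_-' .
\end{equation}
In particular $\BB(F,G)-\BB(G,F)=\oint FG'$, so $\BB$ is symmetric on $\OO$.

\section{The loop equation in terms of Hecke correspondences}

Put $\bV=\ff''+\frac1{24}(\ve^2-2\eta)\ff''''$. We say that a functional
$\Psi$ satisfies the \emph{loop equation} if
\begin{equation}\label{loop}
\Psi\Big(\Big(Y(z-\tfrac\ve2)+\frac{\q\,e^{\bV(z)}}{Y(z+\frac\ve2)}\Big)
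e^{D(\ff)}\Big)\quad\text{is regular in $z$.}
\end{equation}
The expression takes values in $H^*$. For a functional on $\DD$, regular means
that no coefficient in $\tau$ contains negative powers of $z$. For $Z$ we
allow all $\ff\in H^*\otimes\OO$, and require that there be no pole at any
$a_i$. This implies the former condition when $\sum\ba_i=0$.

\begin{Proposition}\label{prop:loop}
Both $\Phi^H_{c_1}$ and $Z$ satisfy the loop equation.
\end{Proposition}

\begin{proof}
We use the derived moduli stacks of sheaves with an isomorphism of the
determinant to a fixed line bundle. They are quasi-smooth, and passing to them
divides all integrals by $r$. Let $\mathfrak Z$ be the derived stack of
sequences $0\to\E'\to\E\to\iota_*\LL\to0$ with $\E$ in $M_d$. Here $\iota$ is
the graph of a map to $X$, and $\LL$ is a line bundle on the base. Such a
modification preserves slope stability and the determinant, so $\E'$ lies in
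$M_{d+2r}$. By \cite[\S2]{Ne1} and \cite{Ji}, the two projections are derived
projectivizations
\[
\pi\colon\mathfrak Z=\PP(\E)\to X\times M_d,\qquad
\pi'\colon\mathfrak Z=\PP(\E'^\vee\otimes K_X[1])\to X\times M_{d+2r},
\]
with $\LL=\OO(1)$ and $\LL=\OO(-1)$ respectively. (By Grothendieck duality the
second classifies fibrewise nonzero maps $\iota_*\LL\to\E'[1]$, and one
rotates the triangle.)

Resolve $\E$ and $\E'$ by two vector bundles each. In both descriptions
$\mathfrak Z$ becomes the derived zero locus of a section of a vector bundle
on a projective bundle. So its virtual class pushes forward to the Euler class
of that vector bundle. With $\mathsf l=c_1(\LL)-\iota^*c_1(\E)/r$, the
projective bundle formula gives
\begin{equation}\label{push}
\pi_*F(\mathsf l)=\oint\frac{F(z)}{Y(z)},\qquad
\pi'_*F(\mathsf l)=(-1)^{r-1}\oint F(z)Y(z-\ve)
\end{equation}
on virtual classes. The inverse Todd class of $X$ is
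$e^{-\ve/2}(1+\frac1{24}(\ve^2-2\eta))$. Hence Riemann--Roch for $\iota$ yields
\begin{equation}\label{box}
D(\ff)|_{\E'}=D(\ff)|_{\E}+\bV(\mathsf l-\ve/2).
\end{equation}
Now integrate $\gamma F(\mathsf l-\ve/2)\,e^{D(\ff)|_{\E'}}$ over
$\mathfrak Z$ in the two ways, for $\gamma\in H^*$ and a polynomial $F$. The
result is \eqref{loop} for $\Phi^H_{c_1}$.

For $Z$ we modify only $\I_i$, and put $\mathsf l=c_1(\LL)+\ba_i$. The rank
one case of \eqref{push} holds with $Y_i$ and $\oint_i$ in place of $Y$ and
$\oint$, and \eqref{box} is unchanged. For $j\ne i$ the classes
$R\mathrm{Hom}(\I_j,\I_i)$ and $R\mathrm{Hom}(\I_i,\I_j)$ decrease by
$\iota^*\I_j^\vee\otimes\LL$ and
$\iota^*\I_j\otimes\LL^{-1}\otimes K_X^{-1}$. After the twists by the $\ba_j$
this says
\[
w'\prod_{j\ne i}Y_j(\mathsf l-\ve)=(-1)^{r-1}w\prod_{j\ne i}Y_j(\mathsf l)^{-1}.
\]
Multiply by $\gamma F(\mathsf l-\ve/2)\,e^{D(\ff)|_{\E'}}$. Push the left side
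forward by $\pi'$ and the right side by $\pi$. We find that $F$ times the
expression in \eqref{loop} has no residue at $a_i$, for every $F$.
\end{proof}

\section{Computation of the Hilbert scheme integrals}

In the notation of \S\ref{sub:curve}, put $\psi=\log(1-Q/y^2)$,
$I=\oint V\,d\log y$ and
\[
\mathsf A=\frac{\det\mathcal A}{\det\mathcal A|_{\q=0}},\qquad
\mathsf d=\frac{\disc R}{(16\q)^r(\disc P)^2},\qquad
\mathsf n=\prod_\nu M(z_\nu)e^{-V(z_\nu)/2}.
\]
These are holomorphic at $\q=0$. There we have, for the right branches,
$\log\mathsf d=-\log\mathsf n=I=\sum V(a_i)$. Define
\begin{align*}
F_0&=\int_0^\q\frac{d\q}\q\oint z\phi_0,&
F_2&=\tfrac14\BB(\psi,\psi)+\tfrac1{24}(\log\mathsf d+2\log\mathsf n+I),\\
F_1&=\tfrac12\oint\operatorname{Li}_2(Q/y^2),&
F_3&=-\tfrac12\log\mathsf A-\tfrac1{24}(2\log\mathsf d+\log\mathsf n-I).
\end{align*}
Each $F_k$ vanishes at $\q=0$, and depends on $\q$ and $f$ only through $Q$.
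Put
\[
\FF^\circ=F_0+\ve F_1+\ve^2F_2+\eta F_3,\qquad
\FF(a,f)=-\sum_if(a_i)+\FF^\circ(a,f).
\]

\begin{Theorem}\label{main1}
In every rank, $Z(e^{D(\ff)})=\exp\la\FF(\ba,\ff)\ra$ as power series in $\q$.
\end{Theorem}

We will show that the right-hand side solves the loop equation, and that the
solution is unique. Its Taylor expansion is written out in
Proposition~\ref{taylor}.

\subsection{Variation of the curve}
Put $\ell=\log y$, $L=\log(y/\sqrt Q)$ and $c=\coth L=U/S$. Let $\Gamma(z)$ be
the value at $s=z$ of $\frac12\Pi(s-z)^{-2}$. Here $s$ lies outside the discs,
which we may shrink slightly, and $\Pi$ acts in the variable $z$. Define
$\phi_k=-\Pi\Xi_k$ for $k=1,2,3$, where
\begin{equation}\label{Xi}
\begin{gathered}
\Xi_1=-\tfrac12c\,\ell',\qquad \Xi_3=\tfrac12c\,\Gamma+\tfrac1{24}V'',\\
\Xi_2=\tfrac18\ell''-\tfrac12\ell'\phi_1
+c\big(\tfrac12\phi_1^2-\tfrac12\phi_1'+\tfrac18\ell'^2\big)-\tfrac1{48}V''.
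\end{gathered}
\end{equation}

Let $\delta$ be a variation of $f$ with $a$ and $\q$ fixed. Put $g=\delta f'$
and $G=g_+$. We have $\cosh L\in\OO$, and $\sinh L$ is $\sqrt R$ times a unit
of $\OO$. So the first derivative of $L$ with respect to $z$, or to any
parameter, lies in $\OO/\sqrt R$. As $\delta L=\delta\phi_0-g'/2$, we get
\begin{equation}\label{var0}
\delta\phi_0=\tfrac12\Pi g',\qquad\delta L=-\tfrac12G'.
\end{equation}
Put $\sigma=\log(2\sinh L)$, so that $\psi=\sigma-L$ and
$\sigma'=cL'\equiv R'/2R\bmod\OO$. Let
\[
\zeta=\tfrac12cG\in\OO,\qquad\nabla=\delta+\zeta\,d/dz .
\]
From \eqref{var0} one computes
\begin{equation}\label{nabla}
\nabla L=-\tfrac12\sinh L\,(G/\sinh L)'\in\sqrt R\,\OO,\qquad
\nabla\sigma=-\zeta'+\tfrac12GL'\in\OO .
\end{equation}
Hence $\nabla\log R\in\OO$. So $\delta z_\nu=\zeta(z_\nu)$, and $\nabla$
preserves $\sqrt R\,\OO$ and $\OO/\sqrt R$. We abbreviate
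\[
\Sigma=\sum_\nu\zeta'(z_\nu)=2\oint\zeta'\sigma',\qquad
\kappa=\oint GL'\sigma'=-\oint GL'',\qquad J=\oint GV''.
\]
The next lemma is a form of a known identity for hyperelliptic curves
\cite{Za}.

\begin{Lemma}\label{lem:Gamma}
$-\oint\zeta\Gamma=\frac1{16}\Sigma-\frac1{16}\delta\log\mathsf d
-\frac12\delta\log\mathsf A$.
\end{Lemma}

\begin{proof}
Put $\rho=\sqrt R$ and $k(z,s)=\rho(s)/((s-z)\rho(z))$. As functions of $z$,
we have $k\in\OO/\rho$ and $(s-z)^{-1}-k\in\NN$. Therefore
\[
\Pi(s-z)^{-1}=(s-z)^{-1}-k(z,s)+\sum_i\omega_i(z)\oint_ik(\cdot,s).
\]
Apply $-\partial_s$ and set $s=z$, using
\[
(\partial_x+\partial_s)k(x,s)
=-\frac{\rho(s)}{2\rho(x)}\sum_\nu\frac1{(s-z_\nu)(x-z_\nu)} .
\]
In terms of the polynomials $P_i=\rho\omega_i$ we obtain
\[
\Gamma=\frac{\rho''}{4\rho}+\frac14\sum_{\nu,i}\frac{P_i(z)}{z-z_\nu}
\oint_i\frac{dx}{(x-z_\nu)\rho(x)} .
\]
The polar part of the first term at $z_\nu$ is
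$-\frac1{16}(z-z_\nu)^{-2}+\frac1{16}(z-z_\nu)^{-1}\partial_{z_\nu}\log\disc R$.
In the residue of the second term we may replace $P_i(z_\nu)$ by $P_i(x)$
under the integral. Indeed, the error is a multiple of the trace of the
nilpotent operator $F\mapsto(F(x)-F(z_\nu))/(x-z_\nu)$ on polynomials of
degree less than $r$. So this residue is
$\frac12\partial_{z_\nu}\log\det\mathcal A$. Now use
$\delta z_\nu=\zeta(z_\nu)$.
\end{proof}

\begin{Lemma}\label{lem:var}
$\delta F_k=\oint g\phi_k$ for $k=0,1,2,3$.
\end{Lemma}

\begin{proof}
On functions of $Q$, the operator $\q\partial_\q$ is the variation with $g=z$.
By \eqref{var0} and the symmetry of $\BB$,
\[
\q\partial_\q\delta F_0=\tfrac12\BB(z,g)=\tfrac12\BB(g,z)
=\q\partial_\q\oint g\phi_0 .
\]
This settles $k=0$. Next, $c\,\ell'\equiv\psi'$ modulo $\OO/\sqrt R$, so
$\phi_1=\frac12\psi_-'$. Hence
$\delta F_1=\oint\psi\,\delta L=\frac12\oint G\psi'=\oint g\phi_1$.

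Put $C=\frac12\log\mathsf d+\log\mathsf n$. Up to a term independent of $f$,
it equals $\frac12\sum_\nu\log(e^{2\sigma})'(z_\nu)$. Differentiating
$\nabla e^{2\sigma}=2(\nabla\sigma)e^{2\sigma}$ at $z_\nu$ gives
\[
\delta C=\sum_\nu(\nabla\sigma-\tfrac12\zeta')(z_\nu)=\kappa-\tfrac32\Sigma .
\]
Since $\ell''\in\NN'$, \eqref{adj} gives
$\oint g'\ell'=-\oint G\ell''=\kappa-\frac12J$. Also
$\oint V\delta\ell'=-\frac12J$. Thus $\delta I=\kappa-J$.

By \eqref{adj} we have $\oint g\phi_k=-\oint G\,\Xi_k$. For $k=3$ this is
$-\oint\zeta\Gamma-\frac1{24}J$. By Lemma~\ref{lem:Gamma} it is the variation
of $-\frac12\log\mathsf A-\frac1{16}\log\mathsf d+\frac1{24}(I-C)=F_3$.

For $k=2$ we insert $\ell'=L'+V'/2$. In a pairing with an element of
$\sqrt R\,\OO$ we may replace $2\phi_1$ by $\psi'$. So
\[
\oint GV'\phi_1=\tfrac12\oint GV'\sigma'=\oint\zeta V'L',\qquad
\oint\zeta\ell'^2=\tfrac12\kappa+\oint\zeta V'L'.
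\]
The terms in $\kappa$ and $\oint\zeta V'L'$ cancel, and by \eqref{nabla} there
remains
\begin{equation}\label{phi2}
\oint g\phi_2=\oint(\phi_1\nabla\sigma-\zeta\phi_1^2)-\tfrac1{24}J .
\end{equation}
On the other hand $\nabla\psi_+\in\sqrt R\,\OO$ and $\delta\psi_-\in\NN$.
Therefore
\begin{align*}
\delta\BB(\psi,\psi)&=\oint(\psi_-'\nabla\psi_+-\psi_+'\nabla\psi_-)
=\oint\big((\psi_-'-\psi_+')\nabla\psi-\zeta\psi_-'^2\big)\\
&=4\oint(\phi_1\nabla\sigma-\zeta\phi_1^2)
-\oint(\sigma'-L')(\nabla\sigma+\nabla L).
\end{align*}
In the last step we used $\oint\psi_+'\nabla L=0$. As
$\sigma'\nabla L=L'\nabla\sigma$ and $L'\nabla L\in\OO$, the final integral is
$\oint\sigma'\nabla\sigma=\frac12(\kappa-\Sigma)$. So \eqref{phi2} equals
\[
\tfrac14\delta\BB(\psi,\psi)+\tfrac18(\kappa-\Sigma)-\tfrac1{24}J
=\delta\big(\tfrac14\BB(\psi,\psi)+\tfrac1{12}C+\tfrac1{24}I\big)=\delta F_2 .
\qedhere
\]
\end{proof}

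\subsection{Solution of the loop equation}\label{sub:sol}
Put $\mathbf P=\prod(z-\ba_i)$ and $\Theta=\sum\Theta_i$. Then
$D(\ff)=\la-\sum\ff(\ba_i)+\oint\ff'\Theta\ra$. Let
$Z^\circ(\ff)=Z(\exp\la\oint\ff'\Theta\ra)$. Inserting $\la\gamma\Theta(s)\ra$
amounts to differentiating $Z^\circ$ in the direction
$\delta\ff'=\gamma/(s-z)$. So $\Theta(s)$ acts as an $H^*$-valued derivation
$\widehat\Theta(s)$, and \eqref{loop} becomes
\begin{equation}\label{loop2}
\Big((\mathbf Pe^{\widehat\Theta})(z-\tfrac\ve2)
+\q e^{\bV}(\mathbf P^{-1}e^{-\widehat\Theta})(z+\tfrac\ve2)\Big)Z^\circ
\in H^*\otimes\OO .
\end{equation}

\begin{Lemma}\label{lem:sol}
The series $\exp\la\FF^\circ(\ba,\ff)\ra$ satisfies \eqref{loop2}. This holds
for all $\ba_i\in H^*$ with distinct components $a_i\in H^0$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:var},
$\widehat\Theta\la\FF^\circ\ra=\phi_0+\ve\phi_1+\ve^2\phi_2+\eta\phi_3$,
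evaluated at $(\ba,\ff)$. Each further application of $\widehat\Theta$
produces a factor $\sum\gamma_b\gamma^b=\eta$. So by \eqref{var0} we have
$\widehat\Theta^2\la\FF^\circ\ra=\eta\Gamma$ and
$\widehat\Theta^3\la\FF^\circ\ra=0$. Put
$\tilde y=y\exp(\ve\phi_1+\ve^2\phi_2+\eta\phi_3)$. Since
$e^{\pm\widehat\Theta}$ are ring homomorphisms, the left side of \eqref{loop2}
is $\exp\la\FF^\circ\ra$ times the value at $(\ba,\ff)$ of
\[
e^{\eta\Gamma/2}\Big(\tilde y(z-\tfrac\ve2)
+\frac{Qe^{(\ve^2-2\eta)V''/24}}{\tilde y(z+\frac\ve2)}\Big).
\]
Expand this in $\ve$ and $\eta$. The constant term is $U$. Modulo $\OO$, the
coefficients of $\ve,\ve^2,\eta$ are $S(\phi_k+\Xi_k)$ for $k=1,2,3$. They lie
in $\OO$ because $\phi_k=-\Pi\Xi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Solving $S(\phi_k+\Xi_k)\in\OO$ order by order shows that the $\phi_k$ have
property (F). So do the $F_k$, as $\q\partial_\q F_k=\oint z\phi_k$. Write
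$\ff''=\sum_{k\ge0}\mathbf t_{ik}(z-\ba_i)^k$ near $a_i$. The component of
$\mathbf t_{i0}$ in $H^0$ is $V(a_i)$. In both $Z^\circ$ and
$\exp\la\FF^\circ\ra$, the coefficient of $\q^l$ is a polynomial in the
$e^{V(a_i)}$ and finitely many of the other components of the
$\mathbf t_{ik}$. It is homogeneous of degree $l$ in the $e^{V(a_i)}$. Both
series start with $1$.

Suppose that they differ, and let $N$ be the first nonzero coefficient of the
difference. By Proposition~\ref{prop:loop} and Lemma~\ref{lem:sol},
$\mathbf Pe^{\widehat\Theta}N$ has no poles at the $a_i$. By \eqref{Theta},
$\widehat\Theta=\sum\widehat\Theta_i$, where the coefficient of
$(z-\ba_i)^{-k-2}$ in $\widehat\Theta_i$ is $k+1$ times the $H^*$-valued
gradient in $\mathbf t_{ik}$.

The derivatives of $N$ span a finite dimensional space. On its tensor product
with $H^*$ these gradients commute, are nilpotent, and almost all vanish.
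(The derivative in $V(a_i)$ comes multiplied by $p$.) So
$\prod_{j\ne i}(z-\ba_j)e^{\widehat\Theta_j}$ is holomorphic and invertible
near $a_i$. It follows that $(z-\ba_i)(e^{\widehat\Theta_i}-1)N$ has no pole.
It vanishes at infinity, so it is zero. Taking the logarithm of the unipotent
operator $e^{\widehat\Theta_i}$, we get $\widehat\Theta_iN=0$ for all $i$.
Thus $N$ is constant, which contradicts its homogeneity of degree $l>0$.
\end{proof}

\subsection{The Taylor expansion}
Let $\Omega_i$ be the multivalued primitive of $\omega_i$ which is
$\log z+O(z^{-1})$ at infinity. Let $\beta_{ij}$ be its value at a branch
point in $B_j$. Put
\[
\mathsf F_{ij}=2\log(a_j-a_i)-2\beta_{ij}\quad(i\ne j),\qquad
\mathsf F_{ii}=\log\big(\q/P'(a_i)^2\big)-2\beta_{ii},
\]
with the branches for which $\mathsf F_{ij}\to-\delta_{ij}V(a_i)$ as $\q\to0$.
Such branches exist because the branch points in $B_i$ are
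$a_i\pm2\sqrt{Q(a_i)}/P'(a_i)+O(\q)$. Finally let
\[
\bg=f_2'+\ve\log M,\qquad
\mathbf b=\frac\ve4\oint(f_2'+\bg)\,d\log\frac{\sqrt R}y .
\]

\begin{Proposition}\label{taylor}
\begin{multline*}
\log Z(e^{D(\ff)})=-\oint f_4\,d\log y
+\Big\la\frac12\sum_{i,j}\mathsf F_{ij}\xi_i\xi_j
-\sum_i\xi_i\oint\bg\,\omega_i+\frac14\BB(\bg,\bg)+\mathbf b\Big\ra\\
+\Big\la-\frac\eta2\log\mathsf A+\frac{\ve^2-2\eta}{24}\log\mathsf d
+\frac{2\ve^2-\eta}{24}\log\mathsf n+\frac{\ve^2+\eta}{24}I\Big\ra .
\end{multline*}
\end{Proposition}

\begin{proof}
Write $\partial_i=\partial/\partial a_i$ and $\mathsf F=F_0-\sum f(a_i)$. The
function $\partial_iL$ lies in $\NN\cap\OO/\sqrt R$, and its periods show that
it is $-\omega_i$. Lemma~\ref{lem:var} and \eqref{var0} give
\begin{gather*}
\delta\mathsf F=-\oint\delta f\,d\log y,\qquad
\delta^2\mathsf F=\tfrac12\BB(g,g),\qquad
\partial_i\delta\mathsf F=-\oint g\omega_i,\\
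\delta F_1=\tfrac12\BB(g,\psi),\qquad\partial_iF_1=-\oint\psi\omega_i .
\end{gather*}
Moreover $\psi=\log M+\log(\sqrt R/y)$, and the second summand is in $\NN$.
Inserting this in Theorem~\ref{main1} gives the formula, provided that
$\partial_i\partial_j\mathsf F=\mathsf F_{ij}$.

We have $\partial_i\omega_j\in\NN'$. From $\partial_i\partial_j\cosh L\in\OO$
we get $\partial_i\omega_j\equiv c\,\omega_i\omega_j$ modulo $\OO/\sqrt R$. So
$\delta\partial_i\partial_j\mathsf F=-2\oint\zeta\omega_i\omega_j$ by
\eqref{adj}. On $B_k$ we have
$\nabla\Omega_i\in\delta\beta_{ik}+\sqrt R\,\OO$, while $\delta\Omega_i\in\NN$.
Thus $\delta\beta_{ij}=\oint\omega_j\nabla\Omega_i=\oint\zeta\omega_i\omega_j$.
Hence $\partial_i\partial_j\mathsf F-\mathsf F_{ij}$ is independent of $f$. It
depends on $(\q,f)$ only through $Q$, so it is independent of $\q$ as well. It
tends to zero with $\q$.
\end{proof}

\section{The descendent wallcrossing in terms of modular forms}\label{sec:mod}

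In this section $r=2$ and $p_g=0$. We first define the substitution by purely
algebraic operations. Let $v$ be a variable. There is a unique series
$y=z^2-v+O(z^{-1})$ such that
\[
U=y+\Lambda^4e^V/y,\qquad V=f'',
\]
contains no negative powers of $z$. It is found by iteration in $\Lambda^4$.
By homogeneity, the coefficient of each monomial in $z$ and $\tau$ is a
polynomial in $v$ and $\Lambda^4$. By Weierstrass preparation we can factor
\[
U\mp2\Lambda^2e^{V/2}=M_\pm R_\pm,\qquad R_\pm=z^2+b_\pm z+c_\pm,\qquad
M_\pm\equiv1\bmod\tau .
\]
Put $R=R_+R_-$ and $M=M_+M_-$, and define $\mathsf n$, $\bg$, $\mathbf b$ as
before. We have $M_-R_-\equiv4\Lambda^2e^{V/2}$ modulo $R_+$. So the resultant
of $R_+$ and $R_-$ is $16\Lambda^4\lambda^4$ for a unique
$\lambda\in\C[v,\Lambda][[\tau]]$ with $\lambda\equiv1\bmod\tau$. Put
\[
u=\frac{b_+b_--2c_+-2c_-}{4\lambda^2}.
\]
As $u\equiv v\bmod\tau$, we can express $v$, and everything else, in
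$\C[u,\Lambda][[\tau]]$. Expand
$\bg/\sqrt R=\mathbf k+\bA_0z^{-1}+O(z^{-2})$, with $\mathbf k$ free of
negative powers of $z$. Define
\begin{equation}\label{WA}
\begin{split}
\bA&=\lambda\bA_0,\\
W&=\frac{dv}{du}\,\lambda^{K_X^2-7}\,\mathsf n^{(K_X^2-4)/8}
\exp\Big(\oint\big(\tfrac12V-f_4\big)\,d\log y\Big)\\
&\qquad\times\exp\Big\la\mathbf b+\frac14\oint(\bg'+\bA_0)\,\mathbf k\sqrt R
-\frac{(b_+-b_-)^2}{32}\bA_0^2\Big\ra .
\end{split}
\end{equation}
Let $\mathbb A\subset\DD$ be the algebra generated by $\mu(p)$ and the
$\mu(\alpha)$, $\alpha\in H^2$. Put
\[
\mathcal R(\ff)=W\,e^{\mu(\bA)}\big|_{u=-\mu(p)}\in\mathbb A[\Lambda][[\tau]].
\]

\begin{Theorem}\label{main2}
For every $\xi$ and every $\ff$ we have
$\delta_\xi(e^{D(\ff)})=\delta_\xi(\mathcal R(\ff))$. Consequently
\[
\delta_\xi(e^{D(\ff)})=\sqrt{-1}^{\,\la\xi K_X\ra-1}
\Big[q^{-\xi^2/8}\,W\,e^{\frac h2\la\xi\bA\ra+T\la\bA^2\ra}
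\Big(\frac{\sqrt{-1}\,h}\Lambda\Big)^3\theta_{01}^{K_X^2}\Big]_{q^0}.
\]
\end{Theorem}

\begin{proof}
The second statement follows from the first and \eqref{old}. Take
$a_2=-a_1=a=t/2$, and let $\tau$ and $\Lambda$ be small numbers. The solution
of \eqref{curve} has the form $z^2-v+O(z^{-1})$ for some $v=v(a)$. The
functions $U$ and $M$ are entire, and $\oint$ may be taken over one large
circle. By uniqueness, the algebraic objects above are the Taylor expansions
of the analytic ones.

Put $\varpi=\oint_2R^{-1/2}$. Then $\omega_2-\omega_1=1/(\varpi\sqrt R)$ and
$\mathsf A=t\varpi$. The coefficient of $z^{-2}$ in
$\partial_a\log y=\omega_1-\omega_2$ gives $da=\varpi\,dv$. The number
$2(\beta_{11}+\beta_{22}-\beta_{12}-\beta_{21})$ is the second period of
$(\omega_2-\omega_1)dz$. So it is the logarithm of the nome $q$ of the
elliptic curve defined by $\sqrt R$. Insert this in \eqref{delta} and
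Proposition~\ref{taylor}, and use $\la\eta\ra=12-K_X^2$. The explicit powers
of $t$ cancel, and we get
\begin{multline}\label{full}
\delta_{\xi,t}(e^{D(\ff)})=c_\xi\,q^{-\xi^2/8}\varpi^{K_X^2/2-6}
(\disc R)^{K_X^2/8-1}\,\mathsf n^{(K_X^2-4)/8}\\
\times\exp\Big(\oint(\tfrac12V-f_4)\,d\log y
+\Big\la\frac{\xi\bA_0}{2\varpi}+\frac14\BB(\bg,\bg)+\mathbf b\Big\ra\Big).
\end{multline}
The constant $c_\xi$ does not depend on $t$ or $\ff$.

For $f=0$ the quartic is $R_u=(z^2-u)^2-4\Lambda^4$. For this curve denote the
period $a$ by $a_0(u)$, and put $h=\varpi^{-1}$, $T=\frac14\BB(z,z)$ and
$\Delta=u^2-4\Lambda^4$. With $\ff=(\alpha+xp)z^2/2$, formula \eqref{full}
becomes
\begin{equation}\label{pure}
\delta_{\xi,2a_0}(e^{\mu(\alpha+xp)})=c_\xi\,q^{-\xi^2/8}h^{6-K_X^2/2}
(2^{12}\Lambda^8\Delta)^{K_X^2/8-1}
e^{\frac h2\la\xi\alpha\ra+T\la\alpha^2\ra-ux}.
\end{equation}
We compare \eqref{full} with \eqref{pure} in three steps.

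(1) The group $SL_2(\C)$ acts on pairs of binary quadratic forms. It preserves
$dz/\sqrt R$, $\disc R$, the resultant, and the polarized discriminant, which
for monic forms is $b_+b_--2c_+-2c_-$. An element near the identity
diagonalizes both $R_+$ and $R_-$. Using a diagonal matrix, and multiplying
$R_\pm$ by reciprocal constants, we make them monic again. By the definition
of $\lambda$ and $u$ they are then $z^2-\lambda^2(u\pm2\Lambda^2)$. So our
curve is isomorphic to that of $R_u$, with $dz/\sqrt R$ corresponding to
$\lambda^{-1}dz/\sqrt{R_u}$. The two curves have the same $q$, and
\[
\varpi=\frac1{\lambda h},\qquad\disc R=\lambda^{12}\disc R_u,\qquad
da=\lambda^{-1}\frac{dv}{du}\,da_0 .
\]

(2) Up to a constant, $\bg-\bA_0z-\mathbf k\sqrt R$ lies in $\NN$. Hence
\[
\BB(\bg,\bg)-\bA_0^2\,\BB(z,z)=\BB(\bg+\bA_0z,\bg-\bA_0z)
=\oint(\bg'+\bA_0)\,\mathbf k\sqrt R .
\]

(3) Write $R=z^4+r_1z^3+r_2z^2+\cdots$. As $\Pi1=\BB(z,z)z^{-2}+O(z^{-3})$,
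the function $(1-\Pi1)\sqrt R$ is the polynomial
\[
\tfrac1{12}R''+\tfrac13r_2-\tfrac18r_1^2-\BB(z,z).
\]
The periods of $1-\Pi1$ vanish. So
$\BB(z,z)=\frac13r_2-\frac18r_1^2+\mathsf m$, where
$\mathsf m=\varpi^{-1}\oint_2R''/(12\sqrt R)$. Expansion at infinity shows
that $\frac12(\frac1{12}R''\pm\sqrt R)$ are the Weierstrass $\wp$-functions of
$dz/\sqrt R$ centred at the two points at infinity. Thus $\mathsf m$ is twice
the mean of $\wp$ along our cycle. By (1) it is $\lambda^2$ times its value
$4T+\frac23u$ for $R_u$. With $r_1=b_++b_-$ and $r_2=b_+b_-+c_++c_-$ this gives
\[
\tfrac14\BB(z,z)=\lambda^2T-\tfrac1{32}(b_+-b_-)^2 .
\]

Together, (1)--(3) say that
\[
\delta_{\xi,2a}(e^{D(\ff)})\,da
=W(u)\,\delta_{\xi,2a_0}(e^{\mu(\bA(u))})\,da_0
=\delta_{\xi,2a_0}(\mathcal R(\ff))\,da_0 .
\]
The last equality holds because $\mu(p)$ acts in \eqref{pure} as $-u$. By (F)
and homogeneity, $a\mapsto a_0$ is a substitution in $\C((a^{-1}))[[\tau]]$
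which is the identity modulo $\tau$. It therefore preserves residues.
\end{proof}

\section{Generalization to moduli spaces of arbitrary rank}\label{sec:rank}

Now $r$ and $p_g$ are arbitrary. Let $\DD_r\subset\DD$ be generated by the
$\ch_k(\gamma)$ with $k\le r$. Put $\mathbf u_k=-k!\ch_k\in H^*\otimes\DD_r$
for $2\le k\le r$. For $s=\sum_{k=2}^rs_kz^k$, $u=(u_2,\dots,u_r)$ and
$\sum a_i=0$, consider
\[
\cS(a,s;u)=\FF(a,\ff)-\FF(a,s)+\sum_ks_ku_k .
\]
We regard it as a power series in $\q,\tau,s$ with values in $H^*$.

At $\q=\tau=0$ it has a critical point in $(a,s)$, given by $s=0$ and
$u_k=-\sum a_i^k$. The point is nondegenerate if the $a_i$ are distinct, by
the Vandermonde determinant. So it deforms uniquely to a formal critical
point. At that point put
\begin{equation}\label{G}
\GG(u)=\cS-\frac\eta2\log\det\big(1-\cS_{as}^{-1}\cS_{aa}\cS_{sa}^{-1}\cS_{ss}\big),
\end{equation}
where the subscripts denote blocks of the Hessian. This series vanishes at
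$\tau=0$. By (F) and the symmetry in the $a_i$, its coefficients are
polynomials in $u$ and the inverse of the discriminant.

\begin{Theorem}\label{main3}
The series $\la\GG(\mathbf u)\ra$ lies in $\DD_r[\q][[\tau]]$. For every ample
$H$ with $\gcd(r,\la c_1H\ra)=1$,
\[
\Phi^H_{c_1}(e^{D(\ff)})=\Phi^H_{c_1}(e^{\la\GG(\mathbf u)\ra}).
\]
\end{Theorem}

Since $\GG$ does not depend on $H$, the same identity holds for the difference
between any two such polarizations.

\begin{Lemma}\label{lem:red}
For each $E\in\DD$ there is an $\widetilde E\in\DD_r[\q]$ such that
$\Psi(E)=\Psi(\widetilde E)$ for every solution $\Psi$ of the loop equation.
\end{Lemma}

\begin{proof}
Let $\mathfrak J\subset\DD$ be the ideal generated by the K\"unneth components
of the coefficients of negative powers of $z$ in $Y(z-\ve/2)$. Modulo
$\mathfrak J$, the series $Y$ is a polynomial of degree $r$. Newton's
identities then give $\DD=\DD_r+\mathfrak J$, compatibly with degrees. Take a
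generator of $\mathfrak J$ times a monomial. A suitable coefficient of
\eqref{loop} replaces this product by $\q$ times an element whose degree is
smaller by $2r$. As $\DD$ has no elements of negative degree, we conclude by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Applying the lemma to the coefficients of $e^{D(\ff)}$ gives a series
$\widetilde E\in\DD_r[\q][[\tau]]$. It suffices to show that
$\widetilde E=e^{\la\GG(\mathbf u)\ra}$.

Let $\ba\in(H^*)^r$ have sum zero and distinct components in $H^0$. By
Lemma~\ref{lem:sol}, the formula
$\Psi_\ba(e^{D(\ff)})=\exp\la\FF(\ba,\ff)\ra$ defines a solution of the loop
equation. View $E\in\DD_r$ as a function of $\mathbf u\in(H^*)^{r-1}$, and put
$\mathbf u^0_k=-\sum\ba_i^k$. Then
\begin{equation}\label{eval}
\Psi_\ba(E)=E(\mathbf u^0+\partial/\partial\mathbf s)\,
\exp\la\FF^\circ(\ba,\mathbf s)\ra\big|_{\mathbf s=0}.
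\end{equation}
The discriminant involves only the $\ch_k(p)$, and by (F) the corresponding
derivatives act nilpotently at each order in $\q$. So \eqref{eval} extends
$\Psi_\ba$ to the localization at the discriminant. Modulo $\q$ it is
evaluation at $\mathbf u^0$, and these points are dense. Hence a series killed
by all $\Psi_\ba$ is zero. We are left to prove
\[
\log\Psi_\ba(e^{\la\GG(\mathbf u)\ra})=\la\FF(\ba,\ff)\ra .
\]

By \eqref{eval}, the left side is the usual sum over connected bipartite
graphs, with vertices of types $\GG$ and $\FF^\circ$. Each edge carries the
class of the diagonal of $X$. So a graph with $j$ loops contributes the
integral of $\eta^j$ times its ordinary amplitude, and only $j\le1$ survives.
These sums are finite at each order, as $\GG=O(\tau)$ and $\FF^\circ=O(\q)$.
The trees sum to the critical value in $(u,s)$ of
$\GG(u)-\sum s_ku_k+\FF(\ba,s)$. The graphs with one loop give
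$-\frac\eta2\log\det(1-\GG_{uu}\FF_{ss})$ at that point.

Since $\eta^2=0$, the second term of \eqref{G} contributes only its value, and
we may omit it when locating the critical point. Let $(a(u),s(u))$ be the
critical point of $\cS$. Then $\GG_u=s(u)$, and the equations are $s=s(u)$ and
$u=\FF_s(\ba,s)$. As also $u=\FF_s(a(u),s(u))$, they force $a(u)=\ba$. So the
critical value is $\FF(\ba,\ff)$.

Finally put $N=\cS_{as}^{-1}\cS_{aa}\cS_{sa}^{-1}$. Differentiating
$\cS_a=\cS_s=0$ in $u$ gives $\GG_{uu}=(1-N\cS_{ss})^{-1}N$. Since
$\FF_{ss}=-\cS_{ss}$, we get $1-\GG_{uu}\FF_{ss}=(1-N\cS_{ss})^{-1}$. Thus the
graphs with one loop cancel the second term of \eqref{G}.
\end{proof}

\section{Descendent invariants for $p_g=0$ and for $\PP^2$}\label{sec:inv}

We return to $r=2$, $p_g=0$ and the notation of \S\ref{sec:mod}.

\begin{Theorem}\label{main4}
If $\la c_1H\ra$ is odd, then
$\Phi^H_{c_1}(e^{D(\ff)})=\Phi^H_{c_1}(\mathcal R(\ff))$.
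\end{Theorem}

If $c_1$ is not divisible by $2$ modulo torsion, every chamber contains such
an $H$, because the intersection form is unimodular. The surface need not be
rational, and there need not be a chamber in which the invariants vanish.

We will write $\Phi^H_{c_1}$ as a combination of wallcrossing terms for
\emph{complex} classes. For $\xi\in H^2(X,\C)$ with $\xi^2\in\Z$, define
$\delta_\xi$ by \eqref{delta} without the sign. Theorem~\ref{main1} allows
such classes. So \eqref{pure} and the first statement of Theorem~\ref{main2}
hold for them, with the same proof.

Call a solution $\Psi$ of the loop equation \emph{graded} if
\[
\Psi(E)\in\C\Lambda^d,\qquad\Psi((4n-3)E)=d\,\Psi(E)
\]
for all $E\in\DD$ of degree $d$. Both $\Phi^H_{c_1}$ and $\delta_\xi$ are
graded, by a count of dimensions. Since $\DD_2=\mathbb A[n]$,
Lemma~\ref{lem:red} shows that a graded solution is determined by its
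restriction to $\mathbb A$. Write $\mathsf p=\mu(p)$, and put
$\mathsf c=\sum\mu(\gamma_b)\mu(\gamma^b)$, the sum being over dual bases
of $H^2$.

\begin{Lemma}\label{lem:heat}
For $\Psi=\delta_\xi$ and for $\Psi=\Phi^H_{c_1}$,
\begin{equation}\label{heat}
\Psi\big((\mathsf c-4n\mathsf p+\Lambda^4(\la\alpha^2\ra+8x))\,
e^{\mu(\alpha+xp)}\big)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
As $\Psi$ is graded, we can interchange $4n\mathsf p$ with
$(\mu(\alpha)+2x\mathsf p+5)\mathsf p$ in such expressions.

We start with $\delta_\xi$. The periods of $R_u$ satisfy the classical
Picard--Fuchs equation $4\Delta\,\partial_u^2a_0+a_0=0$. By \eqref{var0} and
homogeneity,
$T=-\frac18\Lambda\,\partial u/\partial\Lambda|_{a_0}=(a_0h-2u)/8$. Therefore
\[
\Delta\,\partial_u\log h=2T+\tfrac u2,\qquad
\Delta\,\partial_uT=2T^2+uT+\tfrac12\Lambda^4,\qquad
\Delta\,\partial_u\log q=-h^2 .
\]
The last equation comes from the Wronskian, the constant being fixed by
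$q\sim(\Lambda/2a_0)^8$. Let $b_2=10-K_X^2$ and
$\Upsilon=h^{b_2/2}q^{-\xi^2/8}\exp(\frac h2\la\xi\alpha\ra+T\la\alpha^2\ra)$.
Let $\square$ be the Laplacian of the intersection form, and
$\alpha\partial_\alpha$ the Euler operator on $H^2$. The three equations give
\[
2\Delta\,\partial_u\Upsilon=\big(\square+u\,\alpha\partial_\alpha
+\tfrac12b_2u+\Lambda^4\la\alpha^2\ra\big)\Upsilon .
\]
By \eqref{pure}, $\delta_\xi(e^{\mu(\alpha+xp)})$ is a constant times the
residue of $\Delta^{K_X^2/8-1}\Upsilon e^{-ux}du$. Now \eqref{heat} says that
$d(\Delta^{K_X^2/8}\Upsilon e^{-ux})$ has no residue.

For $\Phi^H_{c_1}$ we use the Virasoro constraints
$\Phi^H_{c_1}((\mathsf R_k+\mathsf T_k+\mathsf S_k)E)=0$, formulated for
the normalized universal sheaf in \cite{vB}. They hold for $b_1=p_g=0$ by
\cite[Thm.~A(2)]{BLM}. We need only $k=2$ and $E\in\mathbb A$. In this case
$\mathsf R_2$ is the derivation with $\mathsf R_2\mu(\alpha)=-6\ch_4(\alpha)$
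and $\mathsf R_2\mathsf p=-24\ch_4(p)$. The other two operators are
multiplication by
\[
\mathsf T_2=4n\mathsf p+8\ch_4(1)-\mathsf c-8\mathsf p,\qquad
\mathsf S_2=3\mathsf p .
\]

Write $Y=z^2+C_2-C_3z^{-1}+C_4z^{-2}-\cdots$, so that
$\ch_4=\frac1{12}C_2^2-\frac16C_4$. Take the coefficients of $z^{-1}$ and
$z^{-2}$ in \eqref{loop} for $\ff=(\alpha+xp)z^2/2$. They show that, in front
of $e^{\mu(\alpha+xp)}$, we may replace $C_3$ by $0$ and $C_4$ by
$-\Lambda^4e^{\alpha+xp}$. So we may replace $12\ch_4(1)$, $6\ch_4(\alpha)$
and $12\ch_4(p)$ by
\[
2n\mathsf p+\mathsf c+\Lambda^4(\la\alpha^2\ra+2x),\qquad
\mathsf p\,\mu(\alpha)+\Lambda^4\la\alpha^2\ra,\qquad
\mathsf p^2+2\Lambda^4
\]
respectively. The constraint for $E=e^{\mu(\alpha+xp)}$ then becomes
$-\frac13$ times \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\Psi$ be a graded solution which satisfies \eqref{heat} and vanishes on
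$\mathbb A$ in degrees less than $d$. By \eqref{heat}, its restriction to the
part $\mathbb A_d$ of degree $d$ kills the multiples of
$\mathsf c-(d+3)\mathsf p$.

Let $\xi^2=-(d+3)$. Then $\delta_\xi$ vanishes in degrees less than $d$. On
$\mathbb A_d$ only the term $l_1=l_2=0$ contributes. It is $\Lambda^d$ times
evaluation at $\mu(\alpha)=\la\xi\alpha\ra/2$, $\mathsf p=-1/4$. Up to
weighted scaling, these points fill the open part $\mathsf p\ne0$ of the
irreducible hypersurface $\mathsf c=(d+3)\mathsf p$. So the evaluations span
all functionals on $\mathbb A_d$ which kill the multiples of its equation.
Hence we can subtract a finite combination of these $\delta_\xi$ from $\Psi$
so that it vanishes on $\mathbb A_d$ as well.

Starting from $\Psi=\Phi^H_{c_1}$, we obtain an identity
$\Phi^H_{c_1}=\sum m_\xi\delta_\xi$ on $\mathbb A$, with $m_\xi\in\C$ and
finitely many terms in each degree. Both sides are graded solutions, so they
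agree on $\DD$. Now apply Theorem~\ref{main2} to each term.
\end{proof}

Let $H$ be the hyperplane class of $\PP^2$. The ordinary invariants with
$c_1=H$ are the sum of the wallcrossing terms on the blowup for
$\xi=(2k-1)H-2mE$, $m\ge k>0$, where $E$ is the exceptional curve
\cite[\S6]{GNY1}. With \eqref{old} we get the following.

\begin{Corollary}
Let $W$ and $\bA=A\cdot H$ be given by \eqref{WA} for $X=\PP^2$. Then
\begin{multline*}
\Phi^H_H(e^{D(\ff)})=\sum_{m\ge k>0}(-1)^{m+k+1}
\Big[q^{(4m^2-(2k-1)^2)/8}\,W\\
\times\exp\big((k-\tfrac12)hA+TA^2\big)
\Big(\frac{\sqrt{-1}\,h}\Lambda\Big)^3\theta_{01}^8\Big]_{q^0}.
\end{multline*}
\end{Corollary}

\begin{Example}
Take $\ff=\tau z^4/24+(\alpha+xp)z^2/2$. Modulo $\tau^2$ one finds
\[
\bA=(1+\tfrac18\tau u)\alpha,\qquad v=u+\tfrac14\tau(u^2-2\Lambda^4),\qquad
W=(1+\tfrac58\tau u)e^{-xv}.
\]
On $\PP^2$ the space $M_0$ is a point and $\int_{M_4}\mathsf p^2=19/16$. So
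\[
\int_{M_4}\ch_4(1)\,\mathsf p=\frac78\cdot\frac{19}{16}-\frac12=\frac{69}{128}.
\]
The sheaves in $M_4$ are the cokernels of maps
$\OO(-3)\to\OO(-2)\oplus\OO(-1)^2$, which makes $M_4$ a $\PP^2$-bundle over the
dual plane. A direct calculation on this bundle gives the same number.
\end{Example}

\begin{thebibliography}{GNY3}
\bibitem[Ak]{Ak} G.~Akemann, \emph{Higher genus correlators for the Hermitian
matrix model with multiple cuts}, Nuclear Phys. B \textbf{482} (1996).
\bibitem[BLM]{BLM} A.~Bojko, W.~Lim and M.~Moreira, \emph{Virasoro constraints
for moduli of sheaves and vertex algebras}, Invent. Math. \textbf{236} (2024);
arXiv:2210.05266.
\bibitem[vB]{vB} D.~van Bree, \emph{Virasoro constraints for moduli spaces of
sheaves on surfaces}, Forum Math. Sigma \textbf{11} (2023).
\bibitem[Ch]{Ch} L.~Chekhov, \emph{Logarithmic potential $\beta$-ensembles and
Feynman graphs}, Proc. Steklov Inst. Math. \textbf{272} (2011).
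\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the
cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom.
\textbf{10} (2001).
\bibitem[G]{G} L.~G\"ottsche, \emph{Modular forms and Donaldson invariants for
$4$-manifolds with $b_+=1$}, J. Amer. Math. Soc. \textbf{9} (1996).
\bibitem[GK]{GK} L.~G\"ottsche and M.~Kool, \emph{Sheaves on surfaces and
virtual invariants}, arXiv:2007.12730.
\bibitem[GNY1]{GNY1} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka,
\emph{Instanton counting and Donaldson invariants}, J. Differential Geom.
\textbf{80} (2008); arXiv:math/0606180.
\bibitem[GNY2]{GNY2} \bysame, \emph{$K$-theoretic Donaldson invariants via
instanton counting}, Pure Appl. Math. Q. \textbf{5} (2009).
\bibitem[GNY3]{GNY3} \bysame, \emph{Donaldson $=$ Seiberg--Witten from
Mochizuki's formula and instanton counting}, Publ. Res. Inst. Math. Sci.
\textbf{47} (2011).
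\bibitem[JZ]{JZ} S.~Jeong and X.~Zhang, \emph{A note on chiral trace relations
from $qq$-characters}, arXiv:1910.10864.
\bibitem[Ji]{Ji} Q.~Jiang, \emph{Derived projectivizations of complexes},
arXiv:2202.11636.
\bibitem[Jo]{Jo} D.~Joyce, \emph{Enumerative invariants and wall-crossing
formulae in abelian categories}, arXiv:2111.04694.
\bibitem[MN]{MN} A.~Marshakov and N.~Nekrasov, \emph{Extended Seiberg--Witten
theory and integrable hierarchy}, J. High Energy Phys. 01 (2007), 104.
\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Donaldson type invariants for algebraic
surfaces}, Lecture Notes in Math. 1972, Springer, 2009.
\bibitem[MW]{MW} G.~Moore and E.~Witten, \emph{Integration over the $u$-plane
in Donaldson theory}, Adv. Theor. Math. Phys. \textbf{1} (1997).
\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton
counting}, arXiv:math/0311058.
\bibitem[Ne1]{Ne1} A.~Negu\c t, \emph{Shuffle algebras associated to
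surfaces}, Selecta Math. \textbf{25} (2019); arXiv:1703.02027.
\bibitem[Ne2]{Ne2} \bysame, \emph{$W$-algebras associated to surfaces}, Proc.
London Math. Soc. \textbf{124} (2022).
\bibitem[Nek]{Nek} N.~Nekrasov, \emph{BPS/CFT correspondence: non-perturbative
Dyson--Schwinger equations and $qq$-characters}, J. High Energy Phys. 03
(2016), 181.
\bibitem[Ob]{Ob} G.~Oberdieck, \emph{Universality of descendent integrals over
moduli spaces of stable sheaves on K3 surfaces}, arXiv:2201.03833.
\bibitem[Za]{Za} Al.~Zamolodchikov, \emph{Conformal scalar field on the
hyperelliptic curve and critical Ashkin--Teller multipoint correlation
functions}, Nuclear Phys. B \textbf{285} (1987).
\end{thebibliography}
\end{document}
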